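\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Exact spinodal scaling in Floquet optical bistable systems:\\ The slow spectrum of the Floquet dissipative map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the slow eigenvalues of the Floquet dissipative map of $N$ atoms in a periodically driven bad cavity, near a transition at which a mean-field limit cycle disappears in a fold.
We prove that they are real and simple, and that $N^{1/3}(1-\lambda_j)\to\omega E_j(\mu)$ for every fixed $j$.
Here $E_j(\mu)$ are the levels of $-d^2/d\xi^2+(\mu+\xi^2)^2/4+\xi$, the variable $\mu$ is proportional to $N^{2/3}(T-T_{\rm c})$, and both scale factors are explicit integrals along the limit cycle.
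This proves the spinodal scaling form that was previously assumed in order to fit numerical data, and it identifies the scaling function.
It also shows that the square-root law attributed to the decay rate belongs to the next two eigenvalues.
The hypotheses concern only the mean-field equations.
We verify them for every cooperativity $C>4$, both for a static drive and for a weakly modulated one.
\end{abstract}
\maketitle

\section{Introduction}
An open quantum system under a periodic drive usually settles into a periodic state.
The approach to this state is governed by the spectrum of the Floquet dissipative map~\cite{hartmann}, and a closing gap in that spectrum signals a phase transition~\cite{stm,mercurio}.

Shirai, Todo and Miyashita (STM) found such a transition in a model of optical bistability~\cite{stm}.
Its mean-field (MF) equations have two stable limit cycles when the modulation period $T$ is below $T_{\rm c}$, and one above.
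STM computed the decay rate $\gamma_{\rm L}$ for up to about $100$ atoms and obtained a data collapse by assuming
\begin{equation}
N^{1/3}\gamma_{\rm L}=f_{\rm sp}\bigl(N^{2/3}(T-T_{\rm c})\bigr).\label{ansatz}
\end{equation}
They left $f_{\rm sp}$ undetermined, and inferred from this form that $\gamma_{\rm L}\sim(T_{\rm c}-T)^{1/2}$ as $N\to\infty$.

The form~(\ref{ansatz}) comes from classical relaxation near a spinodal~\cite{kubo,paul,mori}, which is described by one-dimensional diffusion in a cubic potential.
That diffusion is well understood.
Giacomin and Merle analyzed its transit times through a Schr\"odinger operator~\cite{giacomin}, and Hathcock and Sethna studied its spectrum across the bifurcation~\cite{hathcock}.
For quantum systems, Refs.~\cite{shirai18,casteels,noachtar} study the exponentially small gap inside a bistable region.
References~\cite{hrr,gz,li} compare Lindblad and Fokker--Planck evolutions of particles over long times.
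We know of no proof of Eq.~(\ref{ansatz}) for a quantum master equation.
Two things stand in the way.
The map is not normal, so convergence of expectation values does not control its eigenvalues.
Also, the exact phase-space equation has an indefinite diffusion matrix.

In the present study we prove Eq.~(\ref{ansatz}) from the master equation, for all slow eigenvalues at once and with no free constant.
The main tool is a maximum principle for expectation values in complex product states.
It shows that slow quantum modes are controlled by a classical Markov chain, which we then analyze near the fold.

Section~\ref{sec:map} fixes the notation for the map, and Sec.~\ref{sec:model} introduces the model and the hypotheses.
Section~\ref{sec:result} contains the results and their proofs.
Section~\ref{sec:summary} discusses what remains open.

\section{Floquet dissipative map}\label{sec:map}
We measure time in periods, so that $\cL(t+1)=\cL(t)$, and set
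\begin{equation}
\cF={\rm T}\exp\int_0^1\cL(t)\,dt .
\end{equation}
As in the computations of STM, $\cF$ acts throughout on operators that are invariant under permutations of the atoms.
Its eigenvalues, repeated by algebraic multiplicity, are ordered as $1=\lambda_0\ge|\lambda_1|\ge\cdots$.
The decay rate is $\gamma_{\rm L}=-T^{-1}\log|\lambda_1|$.
The Heisenberg map $\cF^\dagger$ has the same spectrum.

Write $\cD[L]\rho=2L\rho L^\dagger-\{L^\dagger L,\rho\}$.
A generator with dissipators $\gamma_a\cD[L_a]$ obeys Lindblad's identity~\cite{lindblad}
\begin{equation}
\cL^\dagger(A^\dagger A)-(\cL^\dagger A^\dagger)A-A^\dagger\cL^\dagger A=2\sum_a\gamma_a[L_a,A]^\dagger[L_a,A].\label{diss}
\end{equation}

\section{Model}\label{sec:model}
Let $s_i$ be the spin-$1/2$ operators of the atoms and $S=\sum_is_i$.
With the atomic decay rate set to one, the bad-cavity generator of Ref.~\cite{stm} is
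\begin{equation}
\cL(t)\rho=T\Bigl(-i\Omega(t)[S^x,\rho]+\frac{2C}{N}\cD[S^-]\rho+\sum_{i=1}^N\cD[s_i^-]\rho\Bigr).\label{model}
\end{equation}
The Rabi frequency $\Omega(t)$ is smooth, periodic and positive.
Both $T$ and $\Omega$ may depend smoothly on a control parameter $h$.
In Ref.~\cite{stm}, $\Omega(t)=\Omega_0+\Omega_{\rm ex}\sin2\pi t$ and $h=T-T_{\rm c}$.

One-atom states are $\rho_m=1/2+2m\cdot s$, with $m$ in the ball $\mathbb B=\{|m|\le1/2\}$.
The MF equation is $\dot m=b(t,m)$, where
\begin{equation}
b=T\begin{pmatrix}(4Cm^z-1)m^x\\ -\Omega m^z+(4Cm^z-1)m^y\\ \Omega m^y-4C[(m^x)^2+(m^y)^2]-2m^z-1\end{pmatrix}.\label{mf}
\end{equation}
Let $J=\nabla b$, and let $P_h$ be the MF map over one period.
We assume the following at $h=0$.
\begin{itemize}
\item[(F1)] $P_0$ has a fixed point $q$ with all multipliers inside the unit circle. It has another fixed point $p$ with a simple multiplier $1$ and the other two inside the unit circle.
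\item[(F2)] Let $e(t)$ and $l(t)$ be periodic solutions of $\dot e=Je$ and $\dot l=-J^{\sf T}l$ along the cycle $p(t)$, with $l\cdot e=1$. Then
\begin{equation}
\alpha=\int_0^1l\cdot\partial_hb\,dt\ne0,\qquad\beta=\frac12\int_0^1l\cdot\nabla^2b[e,e]\,dt\ne0 .
\end{equation}
\item[(F3)] Every orbit of $P_0$ in $\mathbb B$ converges to $p$ or to $q$. The branch of the center manifold that leaves $p$ converges to $q$.
\end{itemize}
Thus one limit cycle disappears in a generic fold while the other survives.
We fix the sign of $e$ by $\beta>0$.
The fold produces a second stable cycle for $\alpha h<0$.

Quantum noise enters through the symmetric matrix $a(m)$ defined by
\begin{align}
k\cdot ak&=2T\,\Tr(\rho_mO^\dagger O)+4CT\,|\Tr\rho_mO|^2,\qquad O=[s^-,k\cdot s],\nonumber\\
&=T\Bigl\{\tfrac12(k_x^2+k_y^2)+(1+2m^z)k_z^2+2k_z(m^xk_x+m^yk_y)\nonumber\\
&\qquad+4C\bigl[(m^zk_x-m^xk_z)^2+(m^zk_y-m^yk_z)^2\bigr]\Bigr\}.\label{noise}
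\end{align}
It is positive definite for $|m|<1/2$, because $O\ne0$ for real $k\ne0$.
We put
\begin{equation}
\sigma^2=\int_0^1l(t)\cdot a(p(t))\,l(t)\,dt,\qquad\omega=\Bigl(\frac{\beta^2\sigma^2}{2}\Bigr)^{1/3}.
\end{equation}

\section{Result}\label{sec:result}
We first state the main theorem and describe the scaling function.
We then verify the hypotheses in the thermodynamic limit.
The last two subsections prove the theorem.

\subsection{Slow eigenvalues at the transition}
Let $E_1(\mu)<E_2(\mu)<\cdots$ be the eigenvalues on $L^2(\mathbb R)$ of
\begin{equation}
H_\mu=-\frac{d^2}{d\xi^2}+\frac{(\mu+\xi^2)^2}{4}+\xi .
\end{equation}
With $U=\mu\xi+\xi^3/3$ we have $H_\mu=(-\partial_\xi-U'/2)(\partial_\xi-U'/2)$.
Since $e^{U/2}\notin L^2$, it follows that $E_1>0$.

\begin{theorem}\label{main}
Assume (F1)--(F3).
Let $N\to\infty$ and $h\to0$ in such a way that $\alpha\beta\,\omega^{-2}N^{2/3}h\to\mu\in\mathbb R$.
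For every fixed $j\ge1$, the eigenvalue $\lambda_j$ is real and algebraically simple for large $N$, and
\begin{equation}
N^{1/3}(1-\lambda_j)\to\omega E_j(\mu).
\end{equation}
In particular, for $h=T-T_{\rm c}$, Eq.~(\ref{ansatz}) holds in the limit with
\begin{equation}
f_{\rm sp}(x)=\frac{\omega}{T_{\rm c}}\,E_1\Bigl(\frac{\alpha\beta}{\omega^2}\,x\Bigr).
\end{equation}
\end{theorem}

Because the $\lambda_j$ are ordered by modulus, the theorem also excludes any additional slow mode, whether oscillating or nonclassical.

\subsection{Scaling behavior}
The operator $H_\mu$ is that of the classical cubic potential, and the properties listed here are essentially known~\cite{mori,giacomin,hathcock}.
The harmonic approximation~\cite{simon} gives
\begin{align}
E_j&=\mu^2/4+(2j-1)\sqrt{\mu/2}+o(\sqrt\mu)&&(\mu\to+\infty),\\
E_j&=2\lfloor j/2\rfloor\sqrt{|\mu|}+o(\sqrt{|\mu|})&&(\mu\to-\infty).
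\end{align}
The trace of the Green function is
\begin{equation}
\sum_{j\ge1}\frac1{E_j}=\iint_{\xi<\xi'}e^{U(\xi)-U(\xi')}d\xi\,d\xi'=\pi^2\bigl[{\rm Ai}^2(-\mu)+{\rm Bi}^2(-\mu)\bigr].\label{sum}
\end{equation}
Comparison with a quartic oscillator gives $E_j\ge c\,j^{4/3}-c'(1+\mu^2)$.
As $\mu\to-\infty$ the terms $j\ge2$ therefore contribute at most a power of $|\mu|$.
This yields Kramers' law $E_1\simeq\pi^{-1}|\mu|^{1/2}e^{-4|\mu|^{3/2}/3}$.

Theorem~\ref{main} transfers these facts to the quantum system.
Taking first $N\to\infty$ at fixed $\mu$ and then $|\mu|\to\infty$, we obtain
\begin{equation}
T\gamma_{\rm L}\simeq\begin{cases}\dfrac{\sqrt{|\alpha\beta h|}}{\pi}\exp\Bigl(-\dfrac{8N|\alpha h|^{3/2}}{3\sqrt\beta\,\sigma^2}\Bigr),&\mu\to-\infty,\\[3mm] \dfrac{N\alpha^2h^2}{2\sigma^2},&\mu\to+\infty.\end{cases}\label{tails}
\end{equation}
Neither tail of the scaling function is a square root.
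The law $\gamma_{\rm L}\sim(T_{\rm c}-T)^{1/2}$ stated in Ref.~\cite{stm} therefore does not follow from Eq.~(\ref{ansatz}).
The square root belongs to the next two eigenvalues: on the bistable side,
\begin{equation}
1-\lambda_2\simeq1-\lambda_3\simeq2\sqrt{|\alpha\beta h|}.
\end{equation}
This is the MF relaxation rate per period of the disappearing cycle, whose exponent $0.50$ STM measured.
On the other side, a square root appears in the sum~(\ref{sum}), which is the mean passage time $\simeq\pi/\sqrt\mu$, but not in the gap.

\subsection{Thermodynamic limit}
For $C>4$ the static model is bistable in an interval $(\Omega_{\rm l},\Omega_{\rm u})$~\cite{shirai18}.
Its end points are $2I^{3/2}/(I-2)$, where
\begin{equation}
I=2(C-1)\mp2\sqrt{C^2-4C}.
\end{equation}
The upper sign gives $\Omega_{\rm u}$ and $2<I<6$.
The lower sign gives $\Omega_{\rm l}$ and $I>6$.

\begin{theorem}\label{examples}
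Let $C>4$.

(i) For the static drive $\Omega=\Omega_{\rm u}+h$ or $\Omega=\Omega_{\rm l}+h$ and any $T>0$, (F1)--(F3) hold, with
\begin{equation}
\frac{\omega}{T}=\frac{I+2}{I-1}\Bigl[\frac{I^2(6-I)^2}{256}\Bigr]^{1/3},\qquad\frac{\alpha\beta}{T^2}=\frac{\sqrt I\,(I^2-4)(6-I)}{16(I-1)^2}.
\end{equation}
In particular, the Liouvillian gap at either end of the hysteresis loop is asymptotic to $(\omega/T)E_1(0)N^{-1/3}$.

(ii) Fix $T_{\rm c}>0$, and let $I$ correspond to $\Omega_{\rm u}$.
For every sufficiently small $\Omega_{\rm ex}\neq0$ there is an $\Omega_0$ such that the drive $\Omega_0+\Omega_{\rm ex}\sin2\pi t$ satisfies (F1)--(F3) with $h=T-T_{\rm c}$.
The second stable cycle exists for $T<T_{\rm c}$.
With $\nu=2\pi/T_{\rm c}$ and $\Gamma=4(I-1)/(I-2)$,
\begin{equation}
\Omega_0=\Omega_{\rm u}-\Omega_{\rm ex}^2\,\frac{\sqrt I\,[(I+2)(6-I)+(I+3)\nu^2]}{2(I-2)\,\nu^2(\nu^2+\Gamma^2)}+O(\Omega_{\rm ex}^4).\label{fold}
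\end{equation}
\end{theorem}

\begin{proof}
(i) In this proof, dots denote derivatives in the unscaled time $Tt$.
The effective Rabi frequency $\Theta=\Omega-4Cm^y$ obeys $\dot\Theta=(4Cm^z-1)\Theta+\Omega$.
Suppose that $\Theta\le0$ for all times.
Then $m^y>0$ and $\dot m^z\le-2m^z-1$, so eventually $\dot\Theta\ge\Omega$, a contradiction.
Hence $\Theta$ becomes positive, and it then stays bounded away from zero.
For $\chi=\log\Theta$, Eq.~(\ref{mf}) gives
\begin{gather}
\ddot\chi+\Bigl(2+\frac\Omega\Theta\Bigr)\dot\chi+\Phi'(\chi)=-16C^2(m^x)^2,\qquad\frac{d}{d(Tt)}\frac{m^x}{\Theta}=-\frac\Omega\Theta\,\frac{m^x}{\Theta},\\
\Phi'(\chi)=\frac{\Theta^2+2}{\Theta}\Bigl(\Theta+\frac{4C\Theta}{\Theta^2+2}-\Omega\Bigr).
\end{gather}
For large $c$, the function $\dot\chi^2/2+\Phi+c(m^x/\Theta)^2$ decreases at a rate of at least $\dot\chi^2+(m^x)^2$.
By LaSalle's principle every orbit converges to an equilibrium.
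At either threshold, $\Phi'$ has one double zero, at $\Theta^2=I$, and one simple zero, with $\Phi''>0$.
These are $p$ and $q$, and the positive damping gives (F1).
The orbit leaving $p$ loses energy and cannot return, which gives (F3).

At $p=(0,\sqrt I,-1)/(I+2)$ the null vectors are, up to a common sign,
\begin{equation}
e=\frac{(0,2-I,2\sqrt I)}{(I+2)^2},\qquad l=\frac{(I+2)^2}{4(I-1)}\,(0,-2,\sqrt I).
\end{equation}
Substitution gives
\begin{equation}
\alpha=\frac{T(I^2-4)}{4(I-1)},\qquad\beta=\frac{T\sqrt I\,(6-I)}{4(I-1)},\qquad\sigma^2=\frac{TI(I+2)^3}{8(I-1)}.
\end{equation}
This proves (F2) and the stated formulas.

(ii) By the implicit function theorem, the nondegenerate fold persists on a smooth surface $\Omega_0=\Omega_{\rm f}(T,\Omega_{\rm ex})$.
A shift by half a period shows that $\Omega_{\rm f}$ is even in $\Omega_{\rm ex}$.
The linear response at $p$ to a perturbation $\delta\Omega$ of frequency $\nu$ is
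\begin{equation}
\delta\Theta=\frac{I+2-\nu^2+3i\nu}{i\nu(i\nu+\Gamma)}\,\delta\Omega,\qquad2\delta m^z+\sqrt I\,\delta m^y=\frac{\sqrt I\,(6-I+3i\nu)}{(I+2)\,i\nu(i\nu+\Gamma)}\,\delta\Omega .
\end{equation}
On the plane $m^x=0$, the quadratic part of $b$ is $T\delta\Theta\,(0,-\delta m^z,\delta m^y)$.
Let $x$ be the mean displacement along $e$.
The second-order solvability condition for a periodic orbit is
\begin{equation}
\alpha(\Omega_0-\Omega_{\rm u})+\beta x^2+\frac{T(I+2)^2}{4(I-1)}\,\overline{\delta\Theta\,(2\delta m^z+\sqrt I\,\delta m^y)}=0,
\end{equation}
where the bar averages the real oscillations over a period.
Requiring a double root in $x$ gives Eq.~(\ref{fold}).
Its fraction decreases strictly with $\nu$, so $\partial_T\Omega_{\rm f}<0$ for small $\Omega_{\rm ex}\ne0$.
The coefficient $\alpha$ for varying $T$ is $-\partial_T\Omega_{\rm f}$ times the one for varying $\Omega_0$, and is therefore positive.

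It remains to check that (F3) persists on the fold surface.
We use the neighborhoods $\mathcal N_p$ and $\mathcal N_q$ constructed in Sec.~\ref{sec:limit} from the static system.
Every orbit enters the interior of one of them within a bounded time, and every exit point of $\mathcal N_p$ is attracted to $\mathcal N_q$.
Both properties survive small perturbations.
The normal form~(\ref{normal}) also persists, and it shows that an orbit which never leaves $\mathcal N_p$ converges to the fold.
\end{proof}

\subsection{Reduction to a Markov chain}
From now on, $c$ denotes positive constants that are independent of $N$ and of small $h$.

\emph{Symbols.}
A permutation-invariant operator $A$ is determined by the polynomial $F(X)=\Tr(AX^{\otimes N})$ on complex $2\times2$ matrices.
Its symbol is $f(z)=F(\rho_z)$, $z\in\mathbb C^3$.
Let $A_t$ solve $-\partial_tA_t=\cL(t)^\dagger A_t$ with $A_1=A$, so that $A_0=\cF^\dagger A$.
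Separating the one-site and two-site terms in Eq.~(\ref{model}) gives $-\partial_tF=LF$, with
\begin{align}
LF={}&T\,dF\bigl[-i\Omega[s^x,X]+(1+2C/N)\cD[s^-]X\bigr]\nonumber\\
&+\frac{2CT}{N}\bigl(2d^2F[s^-X,Xs^+]-d^2F[s^+X,s^-X]-d^2F[Xs^+,Xs^-]\bigr).\label{LF}
\end{align}
By homogeneity this becomes
\begin{equation}
Lf=\Bigl(b+\frac{b_1}{N}\Bigr)\cdot\nabla f+\frac1{2N}D:\nabla^2f,\label{Lf}
\end{equation}
where $b_1$ and $D$ are real polynomials independent of $N$.

The symmetric matrix $D$ is indefinite, but it has two useful properties.
First, $Dm=0$ for $|m|=1/2$.
Indeed, left and right multiplications preserve $\det X=0$, so the directions in the second line of Eq.~(\ref{LF}) are tangent to the quadric $z\cdot z=1/4$.
Second, with the one-atom covariance $\Sigma_m=1/4-mm^{\sf T}$,
\begin{equation}
a=D+(b\cdot\nabla)\Sigma-J\Sigma-\Sigma J^{\sf T}.\label{einstein}
\end{equation}
This is the term of order $N$ in the symbol of Eq.~(\ref{diss}) for $A=k\cdot S$.
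To evaluate it, note that $(k\cdot S)^2$ has symbol $N^2(k\cdot m)^2+Nk\cdot\Sigma k$.
If $B$ has symbol $g$, then $\{k\cdot S,B\}$ has symbol $2N(k\cdot m)g+2\Sigma k\cdot\nabla g$.

\begin{lemma}\label{lyap}
There is a smooth function $V$ on $\mathbb B$ with $V>5$ on the boundary and $b\cdot\nabla V\le-T$ wherever $V\ge0$.
\end{lemma}
\begin{proof}
Take $V=7+(|m|^2-1/4)/\eta_0-\arctan(\nu_0m^y)$.
Equation~(\ref{mf}) gives
\begin{equation}
b\cdot m=T\bigl[1/4-|m|^2-(m^z+1/2)^2\bigr].\label{radial}
\end{equation}
Where $V\ge0$ we have $1/4-|m|^2\le9\eta_0$, and so
\[
\frac{b\cdot\nabla V}{T}\le18-\frac{2(m^z+1/2)^2}{\eta_0}-\frac{\nu_0\,b^y/T}{1+\nu_0^2(m^y)^2}.
\]
At $m=(0,0,-1/2)$ we have $b^y/T=\Omega/2$.
Choose $\nu_0$ with $\nu_0\min\Omega>40$.
Then the last term is below $-19$ near that point.
Elsewhere the middle term dominates once $\eta_0$ is small.
\end{proof}

For $0\le r\le5$, the compact sets $K_r=\{V\le r\}$ are forward invariant and lie in the open ball.
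Both limit cycles lie in the interior of $K_0$.

\emph{A norm and a smoothing map.}
Fix $\theta\in(0,1)$ so small that $a_\theta=(1-\theta)a+\theta D$ is positive definite on $K_5$.
Let $\varphi$ be smooth, with $0\le\varphi'\le1$, $\varphi=0$ on $(-\infty,4]$ and $\varphi'=1$ on $[5,\infty)$.
We will choose, in this order, $\kappa$ small, $\delta$ small and $\Lambda$ large.
Put $\psi=\kappa\varphi(V)+\Lambda V/N$ and define
\begin{equation}
\|A\|=\max_{|m|\le1/2-\delta}\ \max_{X\ne0}\ \frac{|F(X)|\,e^{-N\psi(m)/2}}{[\Tr(X\rho_m^{-1}X^\dagger)]^{N/2}}.\label{norm}
\end{equation}
For $m\in K_2$ define
\begin{equation}
WA(m)=\E f(m+iv),\qquad v\ \text{real Gaussian, with mean $0$ and covariance }(1-\theta)\Sigma_m/N .
\end{equation}
This is an analogue of the $s$-ordered symbols of quantum optics~\cite{cahill}, just short of the Wigner symbol.

Let $m(t)$ be the MF solution with $m(0)=m$.
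Let $\Pi_h(m)$ be the covariance of $\zeta_1$, where
\begin{equation}
d\zeta_t=J\zeta_t\,dt+a_\theta^{1/2}d\mathsf B_t,\qquad\zeta_0=0,\label{ou}
\end{equation}
$\mathsf B$ is a Brownian motion, and the coefficients are evaluated along $m(t)$.
The matrix $\Pi_h$ is smooth and positive definite.
By Eq.~(\ref{einstein}), $l\cdot(a-D)l$ is the time derivative of the periodic function $l\cdot\Sigma l$.
Hence $l\cdot\Pi_0(p)\,l=\sigma^2$, where $l$ and $e$ now denote the values at $t=0$.

Let $Q$ be the transition operator of the Markov chain
\begin{equation}
m_{n+1}=P_h(m_n)+N^{-1/2}\Pi_h(m_n)^{1/2}Z_n .\label{chain}
\end{equation}
The $Z_n$ are independent standard Gaussian vectors, replaced by zero when $|Z_n|>\log N$.
For large $N$ the chain stays in $K_1$.

\begin{proposition}\label{reduction}
For large $N$ and every permutation-invariant $A$:
\begin{itemize}
\item[(a)] $\|A\|\le c\|A\|_{\rm op}$, and $|WA|+N^{-1/2}|\nabla WA|\le c\|A\|$ on $K_2$;
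\item[(b)] $\|\cF^\dagger A\|\le\frac12\|A\|+c\max_{K_1}|WA|$;
\item[(c)] $|W\cF^\dagger A-QWA|\le cN^{-1/2}\|A\|$ on $K_1$.
\end{itemize}
\end{proposition}

Part (b) is an inequality of Lasota--Yorke type, and we will use it in the spirit of Ref.~\cite{keller}.
The proposition does not require (F1)--(F3).

\begin{proof}
\emph{Step 1: growth in complex directions.}
The Cauchy--Schwarz inequality gives $\|X\|_1^2\le\Tr(XG^{-1}X^\dagger)$ for every invertible density matrix $G$.
Equality holds for $G=G_X:=(X^\dagger X)^{1/2}/\|X\|_1$.
This proves the first claim in (a).
For $X=\rho_{m+iv}$,
\begin{align}
\|X\|_1^2&=\Tr X^\dagger X+2|\det X|\nonumber\\
&=\tfrac12+2|m|^2+2|v|^2+2\sqrt{(\tfrac14-|m|^2+|v|^2)^2+4(m\cdot v)^2}\ \le\ 1+v\cdot\Sigma_m^{-1}v .
\end{align}
There is a $v_0>0$ such that the Bloch vector of $G_X$ lies in $K_4$ whenever $m\in K_3$ and $|v|\le v_0$.
For such $v$ we use $G_X$ in Eq.~(\ref{norm}).
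For $|v|>v_0$ we use $(1-2\delta)G_X+\delta$.
This costs a factor $e^{O(\kappa+\delta)N}$, which is at most $e^{\theta Nv_0^2}$ for small $\kappa$ and $\delta$.
Since $\Sigma_m^{-1}\ge4$, we obtain for $m\in K_3$
\[
|f(m+iv)|\le c\|A\|\exp\bigl[(1+\theta/2)N\,v\cdot\Sigma_m^{-1}v/2\bigr].
\]
Cauchy's estimate on polydiscs of radius $N^{-1/2}$ then gives, for $m\in K_2$,
\begin{equation}
|\nabla^jf(m+iv)|\le c_jN^{j/2}\|A\|\exp\bigl[(1+\theta)N\,v\cdot\Sigma_m^{-1}v/2\bigr].\label{growth}
\end{equation}
Because $(1+\theta)(1-\theta)<1$, this bound is integrable against the Gaussian in $W$, with any polynomial weight.
Differentiating the Gaussian average, we find for $w=WA$
\begin{equation}
\nabla w=\E\nabla f-\frac{1-\theta}{2N}(\nabla\Sigma):\E\nabla^2f,\qquad\nabla^2w=\E\nabla^2f+O(N^{1/2}\|A\|),\label{dw}
\end{equation}
and $|\nabla^jw|\le c_jN^{j/2}\|A\|$.
This completes (a).

\emph{Step 2: maximum principle.}
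The function $M(t)=\|A_t\|$ is Lipschitz.
Let $(X,m)$ be a maximizer in Eq.~(\ref{norm}) at time $t$.
Put $G=\rho_m$ and normalize $\Tr(XG^{-1}X^\dagger)=1$.
For almost every $t$,
\[
-\partial_t\log M={\rm Re}\,[LF(X)/F(X)].
\]

Set $Y=G^{-1}X^\dagger$, so that $X=Y^\dagger G$ and $\Tr(YX)=\Tr(GYY^\dagger)=1$.
Stationarity in $X$ gives $d\log F[Z]=N\,\Tr(YZ)$.
The second-order condition gives ${\rm Re}\,d^2\log F[Z,Z]\le N\,\Tr(ZG^{-1}Z^\dagger)$.
Since $F$ is holomorphic, we may multiply $Z$ by any phase, and so $|d^2\log F|\le c_\delta N$.
In Eq.~(\ref{LF}) the second derivatives carry a factor $1/N$.
Therefore $LF/F$ equals, up to $O_\delta(1)$, its value for the product operator $Y^{\otimes N}$.

Write $YY^\dagger=1+k\cdot(s-m)$ with $k\in\mathbb R^3$.
Apply Eq.~(\ref{diss}) to $(Y^\dagger)^{\otimes N}$, take the expectation in $G^{\otimes N}$, and drop the nonnegative collective term on the right.
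The operator $(YY^\dagger)^{\otimes N}$ has symbol $[1+k\cdot(z-m)]^N$, so Eq.~(\ref{Lf}) yields
\begin{equation}
-\partial_t\log M\le\frac N2\mathcal H-TN\,\Tr\bigl(G[s^-,Y^\dagger]^\dagger[s^-,Y^\dagger]\bigr)+c_\delta,\qquad\mathcal H=b\cdot k+\tfrac12k\cdot Dk .\label{max}
\end{equation}

Optimality in $m$ gives
\[
k=\kappa_1\nabla V+\kappa_2m,\qquad\kappa_1=\kappa\varphi'(V)+\Lambda/N,\qquad\kappa_2\ge0,
\]
with $\kappa_2=0$ unless $|m|=1/2-\delta$.
Positivity of $YY^\dagger$ means $k\cdot m+|k|/2\le1$.
For small $\kappa$ and large $N$ this bounds $k$ and $\kappa_2$ by absolute constants.
In particular, $c_\delta$ does not depend on $\Lambda$.

Suppose that $V(m)\ge0$.
If $\kappa_2=0$, Lemma~\ref{lyap} gives $\mathcal H\le-T\kappa_1+c\kappa_1^2\le-T\kappa_1/2$ for small $\kappa$.
If $\kappa_2>0$, then $V(m)>5$ for small $\delta$, so $\kappa_1\ge\kappa$.
In this case $b\cdot m\le T\delta$ by Eq.~(\ref{radial}), and $|Dm|\le c\delta$.
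The terms containing $\kappa_2$ thus add at most $c\delta$ to $\mathcal H$.
Choosing $\delta\ll\kappa$, we get $\mathcal H\le-T\kappa_1/4\le-T\Lambda/(4N)$ in both cases.
We now fix $\Lambda$ so large that the right side of Eq.~(\ref{max}) is at most $-1$.

Suppose instead that $V(m)<0$.
Then $k=O(1/N)$ and $N\mathcal H=O(1)$.
Together with the previous case, this shows that
\begin{equation}
M(t)\le cM(t')\qquad(0\le t\le t'\le1).\label{bounded}
\end{equation}
Moreover, $-\partial_t\log M\le-1$ unless $[s^-,Y^\dagger]=O(N^{-1/2})$.
In that exceptional case, $Y^\dagger$ lies within $O(N^{-1/2})$ of the commutant of $s^-$, which is spanned by $1$ and $s^-$.
Since also $YY^\dagger=1+O(1/N)$, the matrix $Y$ is a phase plus $O(N^{-1/2})$.
Hence $X=(\Tr X)\rho_z$ with $z=m+O(N^{-1/2})$, and $|\Tr X|\le\|X\|_1\le1$.
We have shown that, for almost every $t$,
\begin{equation}
-\partial_t\log M\le-1\quad\text{or}\quad|f_t(z)|\ge cM(t)\ \text{ for some $z$ within $O(N^{-1/2})$ of $K_0$}.\label{alt}
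\end{equation}

\emph{Step 3: the diffusion equation.}
Apply $W$ to Eq.~(\ref{Lf}) and expand the coefficients around $m$.
Gaussian integration by parts gives
\[
\E[iv\,g(m+iv)]=-(1-\theta)N^{-1}\Sigma_m\,\E\nabla g .
\]
By Eqs.~(\ref{growth}) and~(\ref{bounded}),
\[
\E Lf=b\cdot\E\nabla f+\frac1{2N}\bigl[D-(1-\theta)(J\Sigma+\Sigma J^{\sf T})\bigr]:\E\nabla^2f+O(N^{-1/2}\|A\|).
\]
Using Eqs.~(\ref{dw}) and~(\ref{einstein}), we find for $w_t=WA_t$ on $K_2$
\begin{equation}
\Bigl(\partial_t+b\cdot\nabla+\frac1{2N}a_\theta:\nabla^2\Bigr)w_t=O(N^{-1/2}\|A\|).
\end{equation}
Apply It\^o's formula to $w_t(m(t)+N^{-1/2}\zeta_t)$, with $\zeta$ from Eq.~(\ref{ou}).
We stop on leaving $K_2$, an event of probability $O(e^{-cN})$ if $m\in K_1$.
Linearizing $b$ costs $O(|\zeta|^2/N)|\nabla w|$, and freezing $a_\theta$ costs $O(|\zeta|N^{-3/2})|\nabla^2w|$.
Both errors have expectation $O(N^{-1/2}\|A\|)$, and truncating $Z$ costs less.
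This proves (c).
Starting the same argument at time $t$ gives
\begin{equation}
\max_{K_{1/2}}|w_t|\le\max_{K_1}|w_1|+cN^{-1/2}\|A\|.\label{comp}
\end{equation}

\emph{Step 4: proof of (b).}
We claim that the second alternative in Eq.~(\ref{alt}) implies $\max_{K_{1/2}}|w_t|\ge cM(t)$ for large $N$.
Otherwise there is a sequence of symbols $f_N$ of norm one that satisfy this alternative near points $m_N\to m\in K_0$, while their images under $W$ tend to zero on $K_{1/2}$.
By Eq.~(\ref{growth}) and Montel's theorem, a subsequence of $f_N(m_N+N^{-1/2}z)$ converges to an entire function $\phi\not\equiv0$ with
\[
|\phi(x+iv)|\le c\exp[(1+\theta)v\cdot\Sigma_m^{-1}v/2].
\]
Dominated convergence gives $\E\phi(x+iv)=0$ for all real $x$, where $v$ has covariance $(1-\theta)\Sigma_m$.
With an independent copy $v'$ of $v$, it follows that $\E\phi(x+v'+iv)=0$.
The law of $v'+iv$ is invariant under phase rotations, so this average equals $\phi(x)$.
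Thus $\phi\equiv0$, a contradiction.

If the first alternative in Eq.~(\ref{alt}) holds for almost every $t$, then $M(0)\le e^{-1}M(1)$.
If not, the claim and Eqs.~(\ref{bounded}) and~(\ref{comp}) give $M(0)\le c\max_{K_1}|w_1|+cN^{-1/2}M(1)$.
In either case (b) follows.
\end{proof}

\subsection{Convergence of the spectrum}\label{sec:limit}
Put $\ep=N^{-1/3}$, so that $h=O(\ep^2)$.
Define
\begin{equation}
\xi(m)=\frac{\beta\,l\cdot(m-p)}{\omega\ep},\qquad\cG=\partial_\xi^2+(\mu+\xi^2)\partial_\xi=-e^{-U/2}H_\mu e^{U/2}.
\end{equation}

We use the reduction theorem~\cite{hps,sstc}.
Near a fixed point of a smooth map with no multiplier outside the unit circle, the center manifold and the strong stable foliation can be straightened by coordinates of any finite smoothness, including in parameters.
Here it gives coordinates $(x,y)\in\mathbb R\times\mathbb R^2$, with $x=l\cdot(m-p)+O(|m-p|^2)$, in which
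\begin{equation}
P_0(x,y)=\bigl(x+\beta x^2+O(x^3),\ \mathsf A(x,y)y\bigr),\qquad\|\mathsf A\|\le\vartheta<1 .\label{normal}
\end{equation}

Let $\mathcal N_p=\{|x|\le\delta_1,|y|\le\delta_2\}$ with $\delta_1$ small.
Orbits leave $\mathcal N_p$ only into the set $\{\delta_1\le x\le2\delta_1,|y|\le\delta_2\}$.
By (F3), this set lies in the basin of $q$ if $\delta_2$ is small.
Let $\mathcal N_q$ be a ball around $q$, in a norm in which $P_0$ is a contraction there.
By (F3) and compactness, every orbit enters the interior of $\mathcal N_p\cup\mathcal N_q$ within a bounded number of steps.
The same statements hold for the chain~(\ref{chain}) at large $N$, since its noise tends to zero uniformly.

\begin{lemma}\label{classical}
The chain~(\ref{chain}) has the following properties.

(i) If it starts within $O(\ep)$ of $p$ and $\xi(m_0)$ converges, then $\xi(m_{\lfloor\tau/\ep\rfloor})$ converges in law to the diffusion with generator $\omega\cG$, up to the exit from any bounded interval.
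During this time $y_n=O(\ep)$, and $y_n=o(\ep)$ for $n\ge\log^2N$.

(ii) For each $\eta>0$ there is an $R$ such that the following holds for large $N$.
From any point of $K_1$, the chain reaches $\mathcal N_q\cup\{|x|\le R\ep,|y|\le\ep\}$ within $\eta/\ep$ steps, with probability at least $1-\eta$.
From a point of $\mathcal N_p$ with $x\ge R\ep$, it reaches $\mathcal N_q$ within that time and with that probability.

(iii) Let $m,m'$ lie within $R\ep$ of $p$, and let $n=\lfloor\eta/\ep\rfloor$.
The total variation distance between the laws after $n$ steps is at most $c_R|m-m'|/(\ep\sqrt\eta)+r$.
Here $r\to0$ as $N\to\infty$ and then $\eta\to0$.
\end{lemma}

\begin{proof}
In $\mathcal N_p$, the increment $\Delta x$ of one step satisfies
\begin{align*}
\E\Delta x&=\alpha h+\beta x^2+O(|x|^3+\ep^2|m-p|+\ep^3),\\
{\rm Var}\,\Delta x&=\ep^3\bigl(\sigma^2+O(|m-p|)+o(1)\bigr),\\
\Delta x-\E\Delta x&=O(N^{-1/2}\log N).
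\end{align*}
Also $|y_{n+1}|\le\vartheta|y_n|+O(N^{-1/2}\log N)$.
So the rescaled drift and variance converge locally uniformly to $\omega(\mu+\xi^2)$ and $2\omega$, and the rescaled jumps vanish.
These are the hypotheses of the diffusion approximation theorem (Ref.~\cite{ek}, Theorem~7.4.1), which gives (i).

For (ii), choose a large constant $R_0$.
For $R_0\ep\le|x|\le\delta_1$ we have $|\Delta x|\le|x|/2$ and
\begin{equation}
\E\Delta(1/x)=-\beta+O(|x|+R_0^{-2})\le-\beta/2 .
\end{equation}
If $x<-R\ep$, optional stopping shows that the chain reaches $|x|\le R\ep$ in mean time at most $4/(\beta R\ep)$.
If $x\ge R\ep$, then $1/x$ is a positive supermartingale until the chain leaves $\mathcal N_p$ or falls below $R_0\ep$.
This takes mean time at most $2/(\beta R\ep)$, and the second outcome has probability at most $R_0/R$.
Finally, $|y|\le\ep$ after $\log^2N$ steps in $\mathcal N_p$.
Markov's inequality now gives (ii).

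For (iii) we use a shift of the noise, as in Ref.~\cite{hm}.
Put $d_j=(1-j/n)[\nabla P_0(p)]^j(m'-m)$.
The path $m_j+d_j$ starts at $m'$ and ends at $m_n$.
Compare its Gaussian transition law with that of the true chain at the point $m_j+d_j$.
While $|m_j-p|\le R'\ep$, the means differ by $O(|m-m'|(n^{-1}+\ep))$ and the matrices $\Pi_h$ differ by $O(\ep)$.
The relative entropy summed over $n$ steps is therefore
\[
O(N|m-m'|^2/n+n\ep^2)=O\bigl(|m-m'|^2/(\eta\ep^2)\bigr)+o(1).
\]
Pinsker's inequality gives the first term of the bound.
The remainder comes from the truncation of $Z$ and from leaving the ball of radius $R'\ep$.
For a fixed large $R'$, it vanishes in the stated limit by (i).
\end{proof}

Let $u$ be a bounded continuous function and $u_q$ a number.
We write $A_N\to(u,u_q)$ if $WA_N-u\circ\xi\to0$ uniformly on $|m-p|\le R\ep$ for every $R$, and $WA_N\to u_q$ uniformly on $|m-q|\le N^{-2/5}$.

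\begin{lemma}\label{compact}
Suppose that $(\cF^\dagger-\lambda)A_N=\ep\omega B_N$, where $\|A_N\|$ and $\|B_N\|$ are bounded and $\lambda=\lambda(N)$ satisfies $|\lambda|=1+O(\ep)$.

(i) If $(1-\lambda)/(\ep\omega)\to E\in\mathbb C$, then along a subsequence $A_N\to(u,u_q)$, with $u(+\infty)=u_q$.
If $u=0$, then $\|A_N\|\to0$ along this subsequence.
If $B_N\to(g,g_q)$, then
\begin{equation}
(\cG+E)u=g,\qquad Eu_q=g_q .\label{limit}
\end{equation}

(ii) If $|1-\lambda|/\ep\to\infty$, then $\|A_N\|\to0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{reduction}(c), the bounded function $w=WA_N$ satisfies
\begin{equation}
Qw-\lambda w=\ep\omega\,WB_N+o(\ep).\label{poisson}
\end{equation}
Hence, for any stopping time $n\le1/\ep$,
\begin{equation}
w(m_0)=\E[\lambda^{-n}w(m_n)]+O(\ep\,\E n).\label{dynkin}
\end{equation}

Lemma~\ref{classical}(iii) and Eq.~(\ref{dynkin}) show that the functions $v\mapsto w(p+\ep v)$ are asymptotically equicontinuous on bounded sets.
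A subsequence converges locally uniformly to a bounded continuous function $\tilde u$.

In $\mathcal N_q$, two copies of the chain driven by the same noise approach each other geometrically.
Take $n=\lceil\log^2N\rceil$ in Eq.~(\ref{dynkin}) and use $|\nabla w|\le cN^{1/2}$.
The oscillation of $w$ on $\mathcal N_q$ then tends to zero, so along a subsequence $w\to u_q$ there.

Now let $n$ be deterministic, with $\log^2N\le n=o(1/\ep)$.
Lemma~\ref{classical}(i) and Eq.~(\ref{dynkin}) give
\begin{equation}
\tilde u(v)=\lambda^{-n}\tilde u\bigl((l\cdot v)e\bigr)+o(1),\qquad u_q=\lambda^{-n}u_q+o(1).
\end{equation}
In case (i), $\lambda^{-n}\to1$, so $\tilde u$ depends only on $l\cdot v$ and defines $u(\xi)$.
The last statement of Lemma~\ref{classical}(ii) and Eq.~(\ref{dynkin}) then give $u(+\infty)=u_q$.
In case (ii), $|\arg\lambda|/\ep\to\infty$, so we can choose such an $n$ with ${\rm Re}\,\lambda^{-n}\le0$.
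This forces $\tilde u=0$ and $u_q=0$.

Whenever $\tilde u=0$ and $u_q=0$, Lemma~\ref{classical}(ii) and Eq.~(\ref{dynkin}) give $\max_{K_1}|w|\to0$.
Proposition~\ref{reduction}(b) then gives $(|\lambda|-\frac12)\|A_N\|\to0$.

It remains to derive Eq.~(\ref{limit}).
Write Eq.~(\ref{poisson}) as $Qw-w=\ep\omega(WB_N-Ew)+o(\ep)$ and sum it along the chain.
The chain started at $q$ stays within $N^{-2/5}$ of $q$, so summing over $\lfloor1/\ep\rfloor$ steps gives $g_q=Eu_q$.
Near $p$, we stop when $\xi$ leaves a bounded interval and pass to the limit by Lemma~\ref{classical}(i).
If $\tau_*$ is the exit time of the limiting diffusion, the result is
\[
u(\xi_0)=\E u(\xi_{\tau_*})-\omega\,\E\int_0^{\tau_*}(g-Eu)(\xi_\tau)\,d\tau .
\]
This is the representation of the $C^2$ solution of the Dirichlet problem for $\cG u=g-Eu$ on that interval.
\end{proof}

\begin{lemma}\label{ode}
Consider Eq.~(\ref{limit}) with $u$ and $g$ bounded and $u(+\infty)=u_q$.
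Put $E_0=0$.

(i) For $(g,g_q)=0$, a nonzero solution exists exactly when $E=E_j$ for some $j\ge0$.
It is a multiple of one real function $u_j$, and $u_0=1$.

(ii) For $j\ge1$ we have $e^Uu_j\in L^1$, and solvability at $E=E_j$ requires $\int e^Uu_j\,(g-g_q)\,d\xi=0$.
\end{lemma}

\begin{proof}
We have $\cG u=e^{-U}(e^Uu')'$.
If $u$ and $\cG u$ are bounded, then $e^Uu'$ has a limit at $-\infty$.
This limit must vanish, since otherwise $u$ is unbounded.
Thus $u'=e^{-U}\int_{-\infty}^\xi e^U\cG u$.
The functions $e^{-U}\int_{-\infty}^\xi e^U$ and $e^U\int_\xi^\infty e^{-U}$ are $O(\xi^{-2})$ at both ends, so $u'=O(\xi^{-2})$.
For $E=0$ and $g=0$, this formula shows that $u$ is constant.

Let $E\ne0$ and $(g,g_q)=0$, so that $u_q=0$.
By the integrability just noted, successive approximation converges on half-lines far from the origin and produces three solutions of $(\cG+E)u=0$:
\begin{itemize}
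\item a solution $u_-$ with $u_-(-\infty)=1$;
\item a solution with a nonzero limit at $+\infty$;
\item a solution $u_+$ with $e^Uu_+'\to1$ and $e^Uu_+=O(\xi^{-2})$ at $+\infty$.
\end{itemize}
Hence the solutions that vanish at $+\infty$ are the multiples of $u_+$.
The functions $e^{U/2}u_\pm$ are square integrable near $\pm\infty$.
The potential in $H_\mu$ is bounded below, so such solutions are unique up to a factor.
Therefore $u$ is bounded and vanishes at $+\infty$ exactly when $e^{U/2}u$ is an $L^2$ eigenfunction of $H_\mu$.
This proves (i) and the integrability of $e^Uu_j$.

For (ii), the function $\hat u=u-u_q$ solves $(\cG+E_j)\hat u=g-g_q$.
The Wronskian $e^U(\hat u'u_j-\hat uu_j')$ vanishes at both ends by the estimates above, and its derivative is $e^Uu_j(g-g_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{No other slow eigenvalues.}
Let $\lambda$ be an eigenvalue with $|\lambda|\ge1-c\ep$.
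Apply Lemma~\ref{compact} to an eigenoperator of norm one, with $B_N=0$.
By part (ii), $(1-\lambda)/(\ep\omega)$ is bounded.
By part (i) and Lemma~\ref{ode}, each of its limit points is one of the $E_j$.

\emph{At most one eigenvalue for each $E_j$.}
Suppose that two eigenvalues $\lambda,\lambda'$, counted with algebraic multiplicity, have the same limit $E_j$.
In a corresponding two-dimensional invariant subspace, choose $A_N$ and $A_N'$ of norm one such that $A_N'$ is at distance one from $\mathbb CA_N$ and
\[
\cF^\dagger A_N=\lambda A_N,\qquad(\cF^\dagger-\lambda')A_N'=\ep\omega\,c_NA_N .
\]
Along a subsequence, $A_N$ tends to a nonzero multiple of $u_j$.
Divide the second equation by $\max(1,|c_N|)$ and apply Lemma~\ref{compact}.
A nonzero multiple of $u_j$ is not an admissible right side in Eq.~(\ref{limit}).
For $j\ge1$ this follows from $\int e^Uu_j^2>0$, and for $j=0$ from $Eu_q=g_q$.
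Hence $c_N\to0$, and $A_N'$ also tends to a multiple of $u_j$.
Some combination $A_N'-c'A_N$ therefore has limit zero and satisfies the hypotheses of Lemma~\ref{compact}.
Its norm tends to zero, contradicting the choice of $A_N'$.

\emph{At least one eigenvalue for each $E_j$.}
For $j=0$ this is $\lambda_0=1$.
For $j\ge1$, take a small circle around $E_j$ and put
\[
\mathcal R_N(E)=\bigl[(\cF^\dagger-1)/(\ep\omega)+E\bigr]^{-1}.
\]
For large $N$, this resolvent exists and is bounded on the circle, uniformly in $N$.
Otherwise Lemma~\ref{compact} would produce a nonzero homogeneous solution with $E$ on the circle.
Suppose that, for infinitely many $N$, it has no pole inside the circle.
By the maximum modulus principle, $\mathcal R_N(E_j)$ is then bounded as well.

For real $k$, consider the product unitary
\[
B_N=\exp\bigl[ik\beta\,l\cdot(S/N-p)/(\omega\ep)\bigr].
\]
Its norm is bounded by Proposition~\ref{reduction}(a).
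Its symbol is $\exp[ik\xi(z)+O(\ep)]$ for bounded $z$.
With Eq.~(\ref{growth}) this gives $WB_N=e^{ik\xi}+o(1)$.
Along a subsequence, therefore, $B_N\to(e^{ik\xi},g_q)$ with $|g_q|=1$.
Applying Lemmas~\ref{compact} and~\ref{ode} to $A_N=\mathcal R_N(E_j)B_N$, we get
\[
\Bigl|\int e^Uu_j\,e^{ik\xi}d\xi\Bigr|=\Bigl|\int e^Uu_j\,d\xi\Bigr|\qquad\text{for every }k .
\]
By the Riemann--Lebesgue lemma both sides vanish.
Then $u_j=0$, a contradiction.

Thus exactly one eigenvalue corresponds to each $E_j$, and it is simple.
It is real because the spectrum of $\cF$ is symmetric under complex conjugation.
Ordering by modulus identifies it with $\lambda_j$.
\end{proof}

\section{Summary and Discussion}\label{sec:summary}
We derived the slow spectrum of the Floquet dissipative map at a fold of limit cycles directly from the quantum master equation.
The spinodal scaling form of STM holds, and its scaling function is the ground-state energy of $H_\mu$.
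The higher levels of $H_\mu$ give all the other slow modes.
The model enters only through $\alpha$, $\beta$ and $\sigma^2$, which are computed along one MF cycle.
Within the scaling regime, the decay rate crosses over from Kramers' law to $N\alpha^2(T-T_{\rm c})^2/(2\sigma^2T)$.

The result has three limits.
First, (F1)--(F3) are proved here for static and weakly modulated drives.
For the strong modulation $(C,\Omega_0,\Omega_{\rm ex})=(50,60,40)$ of Ref.~\cite{stm}, they are consistent with the MF numerics reported there, but we have not proved them.
At those parameters Theorem~\ref{main} is conditional on these properties of three ordinary differential equations.
Second, we treat the permutation-invariant sector only.
Third, we give no convergence rate, and we keep $\mu$ bounded.

The second line of Eq.~(\ref{tails}) becomes of order one when $|T-T_{\rm c}|\sim N^{-1/2}$.
This suggests a second finite-size window, in which the gap saturates at the relaxation rate of the surviving cycle.
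A proof of that crossover is left for future work.

\end{document}
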